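# The Funaki–Quastel approximation of the KPZ equation: sharp rate, long times, and convergence to the KPZ fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshino proved that, on the unit torus and on a fixed time interval, the Funaki–Quastel approximation converges in probability to the Cole–Hopf solution plus $t/24$, up to a possible blow-up time. We show that there is no blow-up, that convergence holds in every $L^p(\Omega)$, and that the exact rate is $\varepsilon^{1/2}$ for data of Hölder exponent above $1/4$. The cutoff may be discontinuous, so the spectral Galerkin scheme is included. Our error bounds are uniform over tori and time intervals of size polynomial in $1/\varepsilon$. As a consequence, the approximation converges to the KPZ fixed point on all time scales $1\ll T\le\varepsilon^{-3/2+\kappa}$.

## 1. Introduction

### 1.1 Setting

Let $\xi$ be space-time white noise on $\mathbb T_L=\mathbb R/L\mathbb Z$, $L\ge1$. Write $\partial=\partial_x$ and $D=-i\partial$. Frequencies $k$ range over $(2\pi/L)\mathbb Z$.

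Throughout, $\varphi$ is a real, even, compactly supported function of bounded variation, which is $C^2$ near $0$ and satisfies $\varphi(0)=1$. In particular $|1-\varphi(x)|\lesssim\min(1,x^2)$. The choice $\varphi=\mathbf 1_{[-1,1]}$ gives the Galerkin truncation of the nonlinearity and the noise. Put
$$M=\varphi(\varepsilon D)^2,\qquad C_\varepsilon=L^{-1}\sum_k\varphi(\varepsilon k)^2,\qquad [f]_\alpha=\sup_{0<|x-y|\le1}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.$$
We compare three processes with the same deterministic initial value $h_0$:
$$\partial_t\tilde h^\varepsilon=\tfrac12\partial^2\tilde h^\varepsilon+\tfrac12M\big[(\partial\tilde h^\varepsilon)^2-C_\varepsilon\big]+\varphi(\varepsilon D)\xi,\tag{1.1}$$
$$\partial_th^\varepsilon=\tfrac12\partial^2h^\varepsilon+\tfrac12\big[(\partial h^\varepsilon)^2-C_\varepsilon\big]+\varphi(\varepsilon D)\xi,\tag{1.2}$$
$$h=\log Z,\qquad \partial_tZ=\tfrac12\partial^2Z+Z\xi.\tag{1.3}$$

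Equation (1.1) is the Funaki–Quastel approximation. For smooth $\varphi$, Poisson summation shows that $C_\varepsilon$ differs from the constant in [FQ, Ho] by $O(\varepsilon^n)$ for every $n$.

By Itô's formula, $Z^\varepsilon=e^{h^\varepsilon}$ solves the linear equation in (1.3) with noise $\varphi(\varepsilon D)\xi$. Hence the flow of (1.2) is global, commutes with adding constants, and does not increase distances in the supremum norm. Neither this linearisation nor the maximum principle applies to (1.1).

### 1.2 Previous results

Funaki and Quastel [FQ] proved that the stationary solution of (1.1) on a fixed torus converges in law to $h+t/24$. Hoshino [Ho] treated smooth $\varphi$, $L=1$ and every Hölder continuous $h_0$. He proved that the survival time tends to infinity in probability, and that $\tilde h^\varepsilon\to h+t/24$ in probability in $C((0,T],\mathcal C^\beta)$ for $\beta<1/2$. Funaki and Hoshino [FH] extended this approach to coupled equations.

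The uniqueness of energy solutions, due to Gubinelli and Perkowski [GP], gives convergence in law of stationary approximations, including Galerkin truncations. Yang [Y] extended that method to suitably randomised continuous data. These theorems are qualitative and concern bounded time intervals.

The best quantitative result I know is by Gerencsér, Hsu and Steele [GHS]. They consider the KPZ equation with its usual nonlinearity and noise mollified in space and time, on a fixed torus and time interval. They prove that the error is exactly of order $\varepsilon^{1/2}$, in probability in $\mathcal C^{-\kappa}$, and they identify its limit law. Their theorem does not cover (1.1), sharp cutoffs, or growing $L$ and $T$.

### 1.3 New results

Write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and let $\mathcal R^\varepsilon=\tilde h^\varepsilon-h-t/24$.

**Theorem 1.** *Let $\alpha\in(0,\frac12]$, $\varepsilon\in(0,1]$ and $[h_0]_\alpha<\infty$.*

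*(a) Equation (1.1) has a unique solution, which almost surely exists for all times.*

*Fix $K,p\ge1$ and $\kappa>0$. There is $C=C(\varphi,\alpha,K,p,\kappa)$ such that (b) and (c) hold whenever $1\le L,T\le\varepsilon^{-K}$ and $[h_0]_\alpha\le K$. Suprema are over $[0,T]\times\mathbb T_L$.*

*(b)*
$$\Big\|\sup\big|\tilde h^\varepsilon-h^\varepsilon-\tfrac t{24}\big|\Big\|_p\le C\varepsilon^{-\kappa}(\varepsilon^{2\alpha}+\varepsilon T).$$

*(c)*
$$\sup\|\mathcal R^\varepsilon(t,x)\|_p\le C\sqrt{\varepsilon T}+C\varepsilon^{-\kappa}(\varepsilon^{2\alpha}+\varepsilon T),$$
$$\big\|\sup|\mathcal R^\varepsilon|\big\|_p\le C\varepsilon^{-\kappa}\big(\sqrt{\varepsilon T}+\varepsilon^{2\alpha}+\varepsilon T\big).$$

*Finally, keep $L$ and $h_0$ fixed.*

*(d) $\mathcal R^\varepsilon\to0$ in $L^p(\Omega;C([t_0,T],\mathcal C^\beta))$ for all $0<t_0<T$ and $\beta<\frac12$.*

*(e) If $\alpha>\frac14$, then $\|\mathcal R^\varepsilon(t,x)\|_p\asymp\varepsilon^{1/2}$ as $\varepsilon\to0$, for every $t>0$ and $x$.*

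Parts (a) and (d) contain Hoshino's theorem. For $\alpha=\frac12$, part (b) shows that the two approximations differ by $t/24$ up to an error $\varepsilon^{1-\kappa}$, although each is at distance $\varepsilon^{1/2}$ from its limit.

The uniformity in $L$ and $T$ lets us pass beyond the scale of the KPZ equation. Let $\mathcal L$ be the directed landscape [DOV].

**Theorem 2.** *Fix $\kappa,K>0$ and a Lipschitz function $f:\mathbb R\to\mathbb R$. Let $\varepsilon\to0$ and $T\to\infty$ with*
$$T\le\varepsilon^{-3/2+\kappa},\qquad T^2\le L\le\varepsilon^{-K}.$$
*Let $h_0(x)=2^{-1/3}T^{1/3}f(2^{-1/3}T^{-2/3}x)$ on $[-L/4,L/4]$, extended to $\mathbb T_L$ by reflection. Then*
$$2^{1/3}T^{-1/3}\,\tilde h^\varepsilon(Tt,2^{1/3}T^{2/3}y)\ \Longrightarrow\ \sup_x\big(f(x)+\mathcal L(0,x;t,y)\big)$$
*in law, locally uniformly in $(t,y)\in(0,\infty)\times\mathbb R$. The limit is the KPZ fixed point started from $f$. In particular, for $h_0=0$, the variable $2T^{-1/3}\tilde h^\varepsilon(T,0)$ converges to the GOE Tracy–Widom law.*

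In microscopic units, (1.1) has cutoff $1$ and coupling constant $\varepsilon^{1/2}$, and is observed at time $n=T\varepsilon^{-2}$. The weakly asymmetric scaling of [FQ, Ho] has coupling of order $n^{-1/4}$. Theorem 2 covers coupling $n^{-\theta}$ for every $\theta\in(\frac17,\frac14)$.

Tracy–Widom limits in such windows are known for directed polymers [KQ, Ra]. To my knowledge Theorem 2 is the first for (1.1). I do not claim that the exponent $3/2$ is optimal.

### 1.4 Method and conventions

On a time interval whose length is a small power of $\varepsilon$, finitely many terms of the perturbation series determine both (1.1) and (1.2) up to $O(\varepsilon)$. One power-counting argument compares all these terms (Sections 3 and 4). A deterministic slope bound allows polynomially many such steps (Section 5). Gaussian interpolation then compares (1.2) with (1.3) (Section 6).

Functions on a torus are viewed as periodic functions on $\mathbb R$, and $\mathcal C^\beta=B^\beta_{\infty,\infty}(\mathbb R)$. Thus constants in heat kernel and product estimates do not depend on the period. We write $P_t=e^{t\partial^2/2}$ and $IG(t)=\int_0^tP_{t-s}G(s)\,ds$. A solution of (1.1) or (1.2) is a continuous mild solution whose gradient is $O(t^{(\alpha-1)/2})$ in the supremum norm on bounded time intervals.

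## 2. Global existence and crude bounds

We use three elementary facts.

**Heat estimates.** If $\|G(s)\|_{L^\infty}\le s^{\alpha-1}$ on $(0,1]$, then for $t\le1$
$$\|IG(t)\|_{L^\infty}\lesssim t^\alpha,\qquad\|\partial IG(t)\|_{L^\infty}\lesssim t^{\alpha-1/2},\qquad\|\partial IG(t)\|_{\mathcal C^{1/2}}\lesssim t^{\alpha-3/4}.\tag{2.1}$$
Moreover $IG$ has bounded $\alpha/2$-Hölder norm in $(t,x)$.

**Multipliers.** A symbol supported in $|k|\lesssim N$, $N\ge1$, with total variation $V$ has a periodic kernel bounded by
$$CVN(1+N|x|)^{-1},\tag{2.2}$$
where $|x|$ is the distance to $0$ on the torus. This follows from the trivial bound and one summation by parts. In particular $M$ has norm $\lesssim\log(2L/\varepsilon)$ on $L^\infty$ and on each $\mathcal C^\beta$.

**Grid argument.** Let $F$ be a random field on a space-time box of size polynomial in $1/\varepsilon$, and let $\theta\ge\varepsilon^{C_0}$. Suppose that, for every $q$, we have $\sup\|F\|_q\le C_q\theta$, and a fixed Hölder norm of $F$ has $L^q$ norm at most $C_q\varepsilon^{-C_0}$. Then $\|\sup|F|\|_p\le C_{p,\kappa}\varepsilon^{-\kappa}\theta$ for all $p$ and $\kappa>0$. To see this, sum $q$-th moments over a polynomially fine grid and take $q$ large.

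**Lemma 2.1.** *Theorem 1(a) holds. Under the assumptions of Theorem 1(b), there is $C_0$, independent of $p$, such that each of the following has $L^p$ norm at most $C_p\varepsilon^{-C_0}$:*
$$\sup_{t\le T}(t\wedge1)^{\frac{1-\alpha}2}\|\partial\tilde h^\varepsilon(t)\|_{L^\infty},\qquad\|\tilde h^\varepsilon-P_th_0\|_{C^{\alpha/2}([0,T]\times\mathbb T_L)},\qquad\sup|\tilde h^\varepsilon-h^\varepsilon|.$$

*Proof.* The stochastic convolution $X=I\varphi(\varepsilon D)\xi$ is smooth in space. So (2.1) and the contraction principle give a unique local solution, which continues as long as its gradient stays bounded.

Choose a smooth even $\chi$, equal to $1$ near $0$ and supported where $\varphi\ge\frac12$. Set $w=\partial P_t(1-\chi(\varepsilon D))h_0$ and $v=\partial\tilde h^\varepsilon-w$. Then
$$\|w(t)\|_{L^\infty}\lesssim[h_0]_\alpha\,t^{(\alpha-1)/2}e^{-ct/\varepsilon^2},$$
and $v$ has Fourier support in the finite set $\{k:\varphi(\varepsilon k)\ne0\}$. Consider $\mathcal E=\|M^{-1/2}v\|_{L^2}^2$, the quadratic form of the invariant measure in [FQ]. Since $\int v\,\partial(v^2)=0$, Itô's formula gives
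$$d\mathcal E\le\big(-\langle\partial v,2vw+w^2\rangle+CL\varepsilon^{-3}\big)dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\varepsilon^{-2}\mathcal E\,dt,$$
for a local martingale $\mathcal M$.

Let $Y=\mathcal E+LT\varepsilon^{-3}$. Using $\|\partial v\|_{L^2}\lesssim\varepsilon^{-1}\mathcal E^{1/2}$, the drift of $\log Y$ is at most
$$C\big(\varepsilon^{-1}\|w\|_{L^\infty}+\|w\|_{L^\infty}^2+T^{-1}\big).$$
Its integral over $[0,T]$ is bounded in terms of $[h_0]_\alpha$. The quadratic variation of $\log Y$ on $[0,T]$ is also bounded. After localisation we get $\|\sup_{t\le T}Y\|_p\lesssim LT\varepsilon^{-3}$. This excludes blow-up and gives the first bound. The second follows from the mild equation and (2.1).

For the third, normalise $h_0(0)=0$, so that $\|h_0\|_{L^\infty}\lesssim L$. The maximum principle for $h^\varepsilon-X$ gives
$$\sup|h^\varepsilon|\le\|h_0\|_{L^\infty}+\sup|X|+T\big(\sup|\partial X|^2+C_\varepsilon\big),$$
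which has polynomially bounded moments. ∎

## 3. Comparison of the perturbation series

In Sections 3 and 4 the cutoff is $\delta\le\frac12$, the torus has length $1\le\ell\le\delta^{-K'}$ for a fixed $K'$, and $t\in[0,1]$. Now $M=\varphi(\delta D)^2$, and we put $\Lambda=\log(1/\delta)$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(\delta^n)$ for every $n$, uniformly in $\ell$ and in the data $\nu,f$ below.

For $A\in\{M,1\}$, $0\le\nu\le1$ and $[f]_\alpha\le1$, consider
$$H=P_tf+\nu X_1+\tfrac\lambda2IA\big[(\partial H)^2-\nu^2C_\delta\big],\qquad X_1=I\varphi(\delta D)\xi.\tag{3.1}$$
Its formal Taylor coefficients in $\lambda$ are $H_A^{(0)}=P_tf+\nu X_1$ and
$$H_A^{(n)}=\tfrac12IA\sum_{i+j=n-1}\partial H_A^{(i)}\,\partial H_A^{(j)}-\tfrac12\mathbf 1_{n=1}\nu^2C_\delta t.$$
Set $w=\partial P_tf$, write $U_j=\partial X_j$, and define
$$X_2=\tfrac12IA(U_1^2-C_\delta),\qquad X_3=IA(U_1U_2).$$

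**Proposition 3.1.** *For fixed $n\ge1$ and $\kappa>0$, w.o.p.,*
$$\sup_{[0,1]\times\mathbb T_\ell}\Big|H_M^{(n)}-H_1^{(n)}-\mathbf 1_{n=3}\frac{\nu^4t}{24}\Big|\le\delta^{2\alpha-\kappa},\tag{3.2}$$
$$\sup_{t\le1}\|X_j(t)\|_{\mathcal C^{j/2+\kappa}}\le\delta^{-2\kappa}\qquad(j=1,2,3,\ A\in\{M,1\}).\tag{3.3}$$

The proof uses the classical multiscale spanning-tree method for Feynman diagrams; see [Ri], and [HQ] for related bounds for SPDEs.

### Step 1. Diagrams

Apart from the counterterm, $H_A^{(n)}(z)$ is a finite linear combination of integrals indexed by rooted trees with $n$ vertices. Each vertex has two input *slots* and one outgoing edge.

- The outgoing edge of the root, called the *root edge*, ends at $z=(t,x)$ and represents $IA$.
- Every other outgoing edge, called an *inner edge*, fills a slot of the parent vertex and represents $\partial IA$.
- Each remaining slot holds a noise leaf $\nu U_1$ or a *data leg* $w$.

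By telescoping, $H_M^{(n)}-H_1^{(n)}$ is a finite linear combination of tree integrals $\mathcal T$ in which exactly one edge is *marked*. The marked edge carries $M-1$ in place of $A$. Each other edge carries $M$ or $1$.

Wick's formula expands $\mathbb E\mathcal T(z)$ and $\operatorname{Var}\mathcal T(z)$ into diagrams built from $q=1$ or $q=2$ copies of the tree, respectively. Noise leaves are paired into *covariance edges*. When $q=2$, at least one covariance edge joins the two copies.

Call a vertex together with all its descendants a *closed subtree* if it has no data leg and its noise leaves are paired among themselves. A closed subtree produces a function that is constant in space, and both $\partial$ and $M-1$ annihilate constants. We may therefore discard every diagram with a closed subtree, unless $q=1$, the subtree is the whole tree, and $n\ge3$. In particular no remaining covariance edge is a loop.

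Call a diagram *exceptional* if $q=1$, $n=3$ and it has no data leg. In Steps 2–5 we show that every nonexceptional diagram has value
$$O(\delta^{2\alpha q}\Lambda^C).\tag{3.4}$$

### Step 2. Scales and spanning trees

Let $(\chi_N)_{N=1,2,4,\dots}$ be a standard smooth even dyadic partition of unity. Thus $\chi_1$ is supported in $|k|\le2$, and $\chi_N$ is supported in $N/2\le|k|\le2N$ for $N\ge2$. Insert it in every edge and data leg. The covariance of $U_1$ has symbol
$$\varphi(\delta k)^2\big(e^{-k^2|s-s'|/2}-e^{-k^2(s+s')/2}\big).$$

Set $\deg e=2$ for inner edges, $\deg e=1$ for root and covariance edges, and $\deg e=1-\alpha$ for data legs. By (2.2), the scale-$N$ kernel of an edge satisfies
$$|\Gamma_{e,N}(s,s',y)|\lesssim N^{\deg e}(1+N|y|)^{-1}e^{-c_0N^2|s-s'|}.\tag{3.5}$$
A further spatial derivative costs a factor $N$. A mark gives an additional factor $\min(1,\delta N)^{2\alpha}$, because $\varphi(\delta\,\cdot)^2-1$ has supremum and variation $\lesssim\min(1,\delta N)$ on $[-2N,2N]$. For data legs,
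$$\|\chi_N(D)w(s)\|_{L^\infty}\lesssim N^{1-\alpha}e^{-c_0N^2s}.$$

Fix the scales $(N_e)$, and let $E_j=\{e:N_e\ge2^j\}$ for $j\ge1$. The *space graph* consists of the vertices, the point $z$, and all edges, but not the data legs. The *time graph* also contains each data leg, viewed as an edge from its vertex to $z$.

In each graph, choose a spanning tree greedily in order of decreasing scale. Its intersection with $E_j$ is then a spanning forest of $E_j$, for every $j$.

First integrate over space. Use the $L^1$ norm for edges of the space spanning tree, and the supremum norm for everything else. Relative to its supremum bound, each spanning edge gains $N_e^{-1}\log(2\ell N_e)$. Next integrate over time, keeping only the exponentials on the time spanning tree. Each of its edges gains $N_e^{-2}$. For a data leg the exponential is centred at time $0$, which makes no difference to this bound.

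Define the *clusters at level $j$* as the connected components of the space graph restricted to $E_j$, each taken with its data legs in $E_j$. We ignore components with no edge or leg. Up to the marks and a power of $\log(2\ell N_{\max})$, the bound just obtained is
$$\prod_{j\ge1}\ \prod_{G\text{ cluster at level }j}2^{\omega(G)},\qquad\omega(G)=\sum_{e\in G}\deg e-\operatorname{rk}_x(G)-2\operatorname{rk}_t(G).\tag{3.6}$$
Here the ranks are the numbers of edges in spanning trees of $G$ in the two graphs.

### Step 3. Degrees of clusters

Suppose $G$ has $v$ vertices other than $z$, $v-r$ inner edges, $b$ root edges, $c$ covariance edges, $d$ data legs and $m$ marks. Let $u$ be the number of slots at its vertices that are not filled within $G$.

The inner edges form a forest with $r$ components, each lying in one copy of the tree. Therefore
$$1\le r\le v,\qquad b\le r,\qquad m\le\min(r,2).$$
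Counting slots gives
$$v+r=2c+d+u.\tag{3.7}$$
Put $\mu=c+u+\alpha d$. By (3.7), $\sum_{e\in G}\deg e-3v=b-r-\mu$. There are three cases.

| Type of cluster | $(\operatorname{rk}_x,\operatorname{rk}_t)$ | $\omega(G)$ |
|---|---|---|
| $z\in G$ | $(v,v)$ | $b-r-\mu$ |
| $z\notin G$, $d\ge1$ | $(v-1,v)$ | $1-r-\mu$ |
| $z\notin G$, $d=0$ | $(v-1,v-1)$ | $3-r-c-u$ |

Since $\alpha\le\frac12$, we have $\mu\ge\alpha(v+r)\ge2\alpha r$. So in the first two cases
$$\omega(G)\le-2\alpha\max(m,1).\tag{3.8}$$
In the third case $v\ge2$, as there are no loops. We use (3.7) to check the possibilities.

- If $r\ge2$ and $v=2$, there is no inner edge. Hence $m=0$, and $\omega\le-1$.
- If $r\ge2$ and $v\ge3$, then $c+u\ge3$, so $\omega\le-2$.
- If $r=1$, then $m\le1$, and $\omega\le-1$ unless $(v,c,u)$ equals $(3,2,0)$ or $(2,1,1)$.

The triple $(3,2,0)$ is a closed subtree with three vertices, which is excluded in a nonexceptional diagram. The triple $(2,1,1)$ is a *bubble*: two vertices joined by an inner edge and a covariance edge.

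Thus every cluster satisfies (3.8), except for bubbles, which have $\omega=0$.

### Step 4. Marked bubbles

Suppose a marked inner edge $e$ is parallel to a covariance edge $e'$. The parent vertex meets only $e$, $e'$ and its own outgoing edge $e_0$. Let $N_-\le N_+$ be the scales of $e$ and $e'$, in increasing order. This pair can form a cluster only at levels with
$$N_{e_0}<2^j\le N_-.\tag{3.9}$$

Assume $N_{e_0}<N_-$. At fixed times, the product $B(y)$ of the two kernels is odd in $y$, since an inner edge is odd and a covariance is even. Write the bound from (3.5) as
$$|B(y)|\le B_0(1+N_+|y|)^{-1}(1+N_-|y|)^{-1}.$$
Let $\widetilde B$ be the periodic primitive of $B$ that vanishes at $\ell/2$. Up to logarithms,
$$\|\widetilde B\|_{L^\infty}\le\int|B|\lesssim\frac{B_0}{N_-},\qquad\|\widetilde B\|_{L^1}\le\int|y||B(y)|\,dy\lesssim\frac{B_0}{N_+N_-}.$$

Integrate by parts at the parent vertex. This replaces $B$ by $\widetilde B$ and differentiates the kernel of $e_0$. A spanning tree contains at most one of $e,e'$. So in Step 2 the pair contributed either the supremum bound $B_0$ or the $L^1$ bound $B_0/N_+$. In both cases we now gain the factor $N_{e_0}/N_-$, which is a factor $\frac12$ for each level in (3.9).

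When $q=2$, the two marks lie in different copies, and the two operations involve disjoint edges. Hence in (3.6) every marked bubble may be counted with $\omega=-1$.

### Step 5. Summation over scales

Choose a dyadic $N_*\ge\delta^{-1}$, with $N_*\lesssim\delta^{-1}$, above which all covariance kernels vanish. The factor attached to a mark is at most $\delta^{2\alpha}\min(N_e,N_*)^{2\alpha}$.

After extracting $\delta^{2\alpha q}$, each cluster at a level $2^j\le N_*$ contributes $2^{\omega+2\alpha m}\le1$. At higher levels there are no bubbles, and each cluster contributes at most $2^{-2\alpha}$. A scale assignment therefore contributes at most
$$C\delta^{2\alpha q}\log^C(2\ell N_{\max})\min(1,N_*/N_{\max})^{2\alpha}.$$
There are $O(\log^C(2N_{\max}))$ assignments with a given maximum. Summing proves (3.4).

### Step 6. The exceptional diagrams

Their sum is $\nu^4\int_0^t\gamma(s)\,ds$, where
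$$\gamma=\gamma_M-\gamma_1,\qquad\gamma_A=\mathbb E\big[\tfrac12U_2^2+U_1U_3\big].$$
We claim that
$$|\gamma(t)-\tfrac1{24}|\lesssim\delta\Lambda^Ct^{-1/2}.\tag{3.10}$$
Diffusive scaling gives $\gamma(t;\delta,\ell)=\gamma(t/\ell^2;\delta/\ell,1)$. Since $\log(\ell/\delta)\lesssim\Lambda$, it suffices to treat $\ell=1$.

Let $\bar\gamma_A$ be the stationary version of $\gamma_A$. Its time integrals start at $-\infty$, and its covariance symbol is $m_ke^{-k^2|s-s'|/2}\mathbf 1_{k\ne0}$, where $m_k=\varphi(\delta k)^2$. Put $\bar\gamma=\bar\gamma_M-\bar\gamma_1$. On the unit torus the scale-$1$ inner and covariance kernels vanish, so (3.5) holds for all times.

Expand $\bar\gamma-\gamma(t)$ into marked diagrams whose root is pinned at time $t$. In each term, either some vertex has negative time, or some covariance is replaced by $m_ke^{-k^2(s+s')/2}\mathbf 1_{k\ne0}$ with $s,s'\ge0$. In either case we can extract a factor $e^{-c_1N_{\min}^2t}$ by halving $c_0$ in (3.5).

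Apply Steps 2–5 with $\alpha=\frac12$. All clusters are of the third type. The parent vertex of a bubble is not the root, since otherwise the third vertex would carry a loop, so Step 4 applies. The only new cluster is the whole diagram. It has $\omega=0$ and one mark, and it occurs at the levels $2^j\le N_{\min}$. The resulting extra factor is $N_{\min}e^{-c_1N_{\min}^2t}\lesssim t^{-1/2}$. Hence
$$|\bar\gamma-\gamma(t)|\lesssim\delta\Lambda^Ct^{-1/2}.$$

It remains to compute $\bar\gamma$, as in [Ha, Lemma 6.5] and [Ho]. The following sums run over nonzero frequencies with $k_1+k_2+k_3=0$. Write $\Sigma=k_1^2+k_2^2+k_3^2$, and let $A_i,m_i$ be the symbols at $k_i$. Wick's formula and integration in time give, in stationarity,
$$\tfrac12\mathbb EU_2^2=\sum\frac{A_3^2m_1m_2}{\Sigma},\qquad\mathbb EU_1U_3=2\sum\frac{k_3A_3A_1m_1m_2}{k_1\Sigma}.$$
Consequently
$$\bar\gamma_A=\sum\frac{k_3A_3m_1m_2}{\Sigma}\Big(\frac{A_1}{k_1}+\frac{A_2}{k_2}+\frac{A_3}{k_3}\Big).$$
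For $A=M$ the summand is $k_3$ times a symmetric function, so $\bar\gamma_M=0$. For $A=1$, use $\sum_ik_i^{-1}=-\Sigma/(2k_1k_2k_3)$ and $\sum_{k\ne0}m_k/k=0$ to get
$$\bar\gamma_1=-\frac12\sum\frac{m_1m_2}{k_1k_2}=-\frac12\sum_{k\in2\pi\mathbb Z\setminus\{0\}}\frac{m_k^2}{k^2}=-\frac1{24}+O(\delta).$$
This proves (3.10).

### Step 7. Proof of (3.2) and (3.3)

By (3.4) and (3.10), the field in (3.2) has pointwise $L^2$ norm $O(\delta^{2\alpha}\Lambda^C)$. It lies in a fixed finite sum of Wiener chaoses, so hypercontractivity gives the same bound in every $L^p$. Induction with (2.1) bounds its space-time Hölder norm by a fixed power of $1/\delta$ in every $L^p$. The grid argument and Markov's inequality give (3.2).

For (3.3) we show that
$$\mathbb E|\chi_N(D)X_j(z)|^2\lesssim N^{-j}\Lambda^C.\tag{3.11}$$
For $j=1$ this is Itô's isometry. The mean of $X_3$ is zero. The mean of $X_2$ is bounded and constant in space, since $|\mathbb EU_1(s)^2-C_\delta|\lesssim s^{-1/2}$.

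For the variances, repeat Steps 1–3 and 5 without marks and with both root edges fixed at scale $N$. At each of the first $\log_2N$ levels, the cluster of $z$ has $b=2$, $r\ge2$ and $d=0$. By (3.7) its degree is at most $-1-(v+u)/2$. For $X_2$ we have $v+u\ge2$. For $X_3$ we have $v+u\ge4$, since the inner edge entering each root supplies either another vertex or an unfilled slot. All other clusters have degree at most $0$. This gives (3.11).

Each $X_j$ has Fourier support in $|k|\lesssim1/\delta$. Hypercontractivity and the grid argument now give (3.3). ∎

## 4. One time step

Let $S_tf=\log P_te^f$ be the deterministic KPZ flow. Denote by $\tilde H$ and $H$ the solutions of (3.1) with $\lambda=1$, for $A=M$ and $A=1$ respectively.

**Proposition 4.1.** *Fix $\eta\in(0,\alpha/4]$ and $\kappa>0$, and put $a=\delta^\eta$. If $[f]_\alpha\le a$ and $\nu\le a^4$, then w.o.p., for all $t\in(0,1]$,*
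$$\|\tilde H(t)-H(t)-\nu^4t/24\|_{L^\infty}\le\delta^{2\alpha-\kappa},\tag{4.1}$$
$$\|\tilde H(t)-S_tf\|_{L^\infty}\le a^3,\tag{4.2}$$
$$[\tilde H(t)-P_tf]_{1/2}\le\tfrac a2\,t^{\alpha/2-1/4}.\tag{4.3}$$

*Proof.* We may assume that $\kappa\le\alpha$ and that $\delta$ is small. We solve (3.1) for complex $\lambda$ with $|\lambda|\le a^{-1/2}$. Put $Y_j=\lambda^{j-1}\nu^jX_j$ and $\iota=\eta/4$. By (3.3), w.o.p.,
$$\sup_{t\le1}\|Y_j(t)\|_{\mathcal C^{j/2+\iota}}\le a^{7/2}\qquad(j=1,2,3)\tag{4.4}$$
for all such $\lambda$. Write the solution as $P_tf+Y_1+Y_2+Y_3+g$. Then (3.1) becomes
$$g=\lambda IA\Big[\partial Y_1\,\Theta+\tfrac12(\partial Y_2+\Theta)^2\Big],\qquad\Theta=w+\partial Y_3+\partial g.\tag{4.5}$$
We use the norm
$$\|g\|_*=\sup_{t\le1}\Big(t^{-\alpha/2}\|g\|_{L^\infty}+t^{(1-\alpha)/2}\|\partial g\|_{L^\infty}+t^{3/4-\alpha/2}\|\partial g\|_{\mathcal C^{1/2}}\Big).$$
If $\|g\|_*\le a$, then
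$$\|\Theta(s)\|_{L^\infty}\lesssim as^{(\alpha-1)/2},\qquad\|\Theta(s)\|_{\mathcal C^{1/2}}\lesssim as^{\alpha/2-3/4}.$$
The square in (4.5) is thus $O(a^2s^{\alpha-1})$, and (2.1) applies to it.

In the other term, the two regularities add up to $\iota>0$. So the product satisfies $\|\partial Y_1\Theta(s)\|_{\mathcal C^{-1/2+\iota}}\lesssim a^{9/2}s^{\alpha/2-3/4}$. For $G$ of norm one in this space and $\tau\le1$,
$$\|P_\tau G\|_{L^\infty}\lesssim\tau^{-1/4},\qquad\|\partial P_\tau G\|_{L^\infty}\lesssim\tau^{-3/4},\qquad\|\partial P_\tau G\|_{\mathcal C^{1/2}}\lesssim\tau^{-1+\iota/2}.$$
Integrating in time gives $\|I(\partial Y_1\Theta)\|_*\lesssim a^{9/2}$.

Hence, on the ball $\|g\|_*\le a$, the right side of (4.5) has norm $\lesssim|\lambda|\Lambda a^2$. The same estimates bound its Lipschitz constant by $C|\lambda|\Lambda a$. It is therefore a contraction of this ball. The fixed point is analytic in $\lambda$, being a uniform limit of polynomials.

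By Cauchy's estimate, the solution at $\lambda=1$ differs from $\sum_{n\le n_0}H_A^{(n)}$ by $O(a^{n_0/2})$ in the supremum norm. Take $n_0=\lceil2/\eta\rceil$, so that this error is $O(\delta)$. Then (3.2), with $\kappa/2$ in place of $\kappa$, gives (4.1).

For $A=1$ and $\lambda=1$, compare (4.5) with the same equation for $Y_1=Y_2=Y_3=0$, whose solution is $S_tf-P_tf$. By (4.4) and the contraction estimate, $\|H(t)-S_tf\|_{L^\infty}\lesssim a^{7/2}$. Since $\delta^\alpha\le a^4$, this and (4.1) give (4.2).

Finally, at $\lambda=1$, interpolation gives $[g(t)]_{1/2}\lesssim\Lambda a^2t^{\alpha/2-1/4}$. Together with (4.4) this proves (4.3). ∎

## 5. Polynomially many steps

To iterate Proposition 4.1 we must prevent large slopes from building up. The next lemma is in the spirit of the logarithmic velocity bound for Lagrangian minimisers in [KKS]. Write $\operatorname{osc}f=\sup_{|x-y|\le1}|f(x)-f(y)|$.

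**Lemma 5.1.** *Let $0<\sigma\le1$ and let $f_0,\dots,f_n$ be continuous periodic functions. Suppose that $\operatorname{osc}f_0\le\sigma$ and $\|f_{i+1}-S_1f_i\|_{L^\infty}\le\sigma$ for $i<n$. Then $\operatorname{osc}f_n\le C\sqrt\sigma\log(2+n)$, with $C$ universal.*

*Proof.* Let $\Delta(r)=\sup_x(f_n(x+r)-f_n(x))$, which is nonnegative by periodicity. Since $S_t$ does not increase supremum distances,
$$\|f_n-S_mf_{n-m}\|_{L^\infty}\le m\sigma\qquad(m\le n).$$
Taking $m=n$ and using that $S_n$ commutes with translations gives
$$\Delta(r)\le(1+|r|)\sigma+2n\sigma.\tag{5.1}$$

For any $f$, the function $S_mf(x)+x^2/(2m)$ is the logarithm of a Laplace transform, hence convex. Therefore, for $1\le m\le n$,
$$2f_n(x+r)\le f_n(x)+f_n(x+2r)+r^2/m+4m\sigma.$$
For $0<|r|\le n\sqrt\sigma$, choose $m=\lceil|r|/\sqrt\sigma\rceil$ to obtain
$$\Delta(r)\le\tfrac12\Delta(2r)+3|r|\sqrt\sigma+2\sigma.$$
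For $|r|>n\sqrt\sigma$ the same inequality follows from (5.1).

Let $|r|\le1$ and iterate $J=\lceil\log_2(2+n)\rceil$ times. Using (5.1) once more,
$$\Delta(r)\le2^{-J}\Delta(2^Jr)+3J\sqrt\sigma+4\sigma\le3J\sqrt\sigma+8\sigma.\qquad∎$$

**Proof of Theorem 1(b).** By Lemma 2.1 we may take $\varepsilon$ small. Fix $\kappa_0\in(0,\frac12]$ and set
$$R=\varepsilon^{-\kappa_0},\qquad\delta=\varepsilon R,\qquad\ell=RL,\qquad\nu=R^{-1/2},\qquad a=R^{-\alpha/4}.$$
The rescaled processes $\tilde H(t,x)=\tilde h^\varepsilon(t/R^2,x/R)$ and $H(t,x)=h^\varepsilon(t/R^2,x/R)$ solve (3.1) with $\lambda=1$, these parameters, and a common rescaled white noise. We have $\nu\le a^4$ and $\ell\le\delta^{-2K-1}$. Also $a=\delta^\eta$ for a fixed $\eta\le\alpha/4$.

Put $f_n=\tilde H(n)$, so that $[f_0]_\alpha\le Ka^4\le a^3$. Let $\alpha_0=\alpha$, and let $\alpha_n=\frac12$ for $n\ge1$.

Whenever $[f_n]_{\alpha_n}\le a$, we can condition on the past and apply Proposition 4.1 on $[n,n+1]$, with exponent $\alpha_n$ and $\kappa=\kappa_0$. Here both equations are restarted from $f_n$. There are at most $2TR^2$ steps. So, w.o.p., the conclusions hold at every step at which this hypothesis holds.

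On that event the hypothesis propagates. Suppose it holds at steps $0,\dots,n$. Then (4.2), (4.3) and Lemma 5.1 with $\sigma=a^3$ give
$$[f_{n+1}]_{1/2}\le[P_1f_n]_{1/2}+\tfrac a2\le C\operatorname{osc}f_n+\tfrac a2\le Ca^{3/2}\Lambda+\tfrac a2\le a.$$

The flow of (1.2) commutes with constants and does not increase supremum distances. Hence the local errors (4.1) add up, and w.o.p.
$$\sup\big|\tilde h^\varepsilon-h^\varepsilon-\tfrac t{24}\big|\le\delta^{-\kappa_0}(\delta^{2\alpha}+2TR^2\delta)\le2\varepsilon^{-4\kappa_0}(\varepsilon^{2\alpha}+\varepsilon T).$$
By Lemma 2.1 and the Cauchy–Schwarz inequality, the complementary event contributes $O(\varepsilon)$ to the $L^p$ norm. Taking $\kappa_0\le\kappa/4$ proves (b). ∎

On the same event, (4.3) gives $[\tilde H(t)]_{1/2}\le2a$ for $1\le t\le TR^2$. Undoing the scaling, and using Lemma 2.1 on the complement, we obtain for fixed $t_0>0$ and every $\kappa>0$
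$$\Big\|\sup_{t_0\le t\le T}[\tilde h^\varepsilon(t)]_{1/2}\Big\|_p\lesssim\varepsilon^{-\kappa}.\tag{5.2}$$

## 6. Removing the cutoff from the noise

**Proposition 6.1.** *For all $L,T\ge1$, $\varepsilon\le1$, continuous $h_0$, $t\le T$ and $x$,*
$$\|h^\varepsilon(t,x)-h(t,x)\|_p\le C(\varphi,p)\big(\sqrt{\varepsilon T}+\varepsilon T\big).$$

We may take $p\ge2$. Let $\xi'$ be an independent copy of $\xi$. For an even, finitely supported, $\mathbb R^2$-valued symbol $\psi=(\psi_1,\psi_2)$ with $|\psi|\le B$, put
$$\xi_\psi=\psi_1(D)\xi+\psi_2(D)\xi'.$$
Let $Z_\psi$ solve the linear equation in (1.3) with noise $\xi_\psi$ and initial value $e^{h_0}$. Constants below depend only on $B$ and $p$.

View the noise as periodic on $\mathbb R$, and let $\mathfrak p_t$ be the heat kernel on $\mathbb R$. Write the fundamental solution as
$$G(t,x;s,y)=\mathfrak p_{t-s}(x-y)\,\Xi(t,x;s,y).$$
By the Feynman–Kac formula, $\Xi$ is an average of mean-one Gaussian exponentials over Brownian bridges. In particular all its moments are finite.

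**Lemma 6.2.** *For $0<t-s\le2$, we have $\|\Xi\|_p+\|\Xi^{-1}\|_p\le C$ and*
$$\|\Xi(t,x;s,y)-\Xi(t,x';s,y')\|_p\le C(|x-x'|+|y-y'|)^{1/2}.$$

*Proof.* The mild equation reads
$$\Xi(t,x;s,y)=1+\int_s^t\!\!\int_{\mathbb R}\mathfrak p_{v(u)}(z-\mu(u))\,\Xi(u,z;s,y)\,\xi_\psi(du,dz),$$
where $v(u)=(t-u)(u-s)/(t-s)$ and $\mu$ interpolates linearly between $y$ and $x$. For $v\le1\le L$, the periodised kernels satisfy
$$\|\mathfrak p_v^{\rm per}\|_{L^2(\mathbb T_L)}^2\lesssim v^{-1/2},\qquad\big\||\mathfrak p_v(\cdot+r)-\mathfrak p_v|^{\rm per}\big\|_{L^2(\mathbb T_L)}^2\lesssim v^{-1/2}\min(1,r^2/v).\tag{6.1}$$
By the Burkholder and Minkowski inequalities, $m(t)=\sup_x\|\Xi(t,x;s,y)\|_p^2$ obeys
$$m(t)\le2+C\int_s^t\big((t-u)^{-1/2}+(u-s)^{-1/2}\big)m(u)\,du.$$
So $m$ is bounded. The second bound in (6.1) has time integral $O(|r|)$, which gives the increment estimate in $x$. Time reversal gives it in $y$.

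For negative moments we use Talagrand's argument, as in [CH, MF]. Let $\nabla$ be the Malliavin derivative. Since $n\le2^n$, the chaos expansion bounds $\mathbb E\|\nabla\Xi\|^2$ by the second moment of $\Xi$ for the symbol $\sqrt2\psi$. By the Paley–Zygmund and Markov inequalities, the event
$$\mathcal A=\{\Xi\ge\tfrac12,\ \|\nabla\Xi\|\le C'\}$$
has probability bounded below, for a suitable $C'$.

Since $\log\Xi$ is convex in the noise, it is at least $-\log2-2C'u$ within Cameron–Martin distance $u$ of $\mathcal A$. Gaussian isoperimetry then gives a uniform Gaussian lower tail for $\log\Xi$. (To work in finite dimensions, apply this to the conditional expectations of $\Xi$ given finitely many Gaussian coordinates. They are log-convex and satisfy the same bounds.) ∎

Fix $(t,x)$ and let $F_\psi=\log Z_\psi(t,x)$. Let $\rho_s$ be the periodisation of
$$y\mapsto G(t,x;s,y)Z_\psi(s,y)/Z_\psi(t,x).$$
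This is the density of the polymer's position at time $s$. We have $\nabla F_\psi=(\psi_1(D)\rho,\psi_2(D)\rho)$.

**Lemma 6.3.** *If $|\zeta(k)|^2\le\min(1,\varepsilon^2k^2)$, then $\big\|\int_0^t\|\zeta(D)\rho_s\|_{L^2}^2\,ds\big\|_p\le C\varepsilon T$.*

*Proof.* Let $s_-=(s-1)\vee0$ and $s_+=(s+1)\wedge t$. Let $\pi$ be the probability measure on $\mathbb R^2$ proportional to
$$G(t,x;s_+,x')\,\mathfrak p_{s_+-s_-}(x'-y')\,Z_\psi(s_-,y')\,dx'dy',$$
where the first factor is a Dirac mass if $s_+=t$. This measure is independent of the noise in $[s_-,s_+]$. By the Chapman–Kolmogorov identity,
$$\rho_s=\frac{\int\big[\mathfrak p_v(\cdot-\mu)\,\Xi(s_+,x';s,\cdot)\,\Xi(s,\cdot\,;s_-,y')\big]^{\rm per}\,d\pi}{\int\Xi(s_+,x';s_-,y')\,d\pi}.$$
Here $\mu$ and $v$ are the mean and variance at time $s$ of the bridge from $(s_-,y')$ to $(s_+,x')$, so $v\asymp\min(1,s,t-s)$.

Condition on $\pi$. By Jensen's inequality and Lemma 6.2, the reciprocal of the denominator has bounded moments. Apply Hölder's and Minkowski's inequalities, Lemma 6.2 and (6.1) to the numerator. For $0<r\le1$ this gives
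$$\big\|\,\|\rho_s(\cdot+r)-\rho_s\|_{L^2}^2\big\|_p\lesssim v^{-1/2}\big(\min(1,r^2/v)+r\big).$$
The integral of the right side over $s\in[0,t]$ is $O(rT)$. The lemma follows from Plancherel's theorem and
$$\min(1,\varepsilon^2k^2)\lesssim\varepsilon^{-1}\int_0^\varepsilon|e^{ikr}-1|^2\,dr.\qquad∎$$

**Proof of Proposition 6.1.** Call a symbol *small* if its square is $\lesssim\min(1,\varepsilon^2k^2)$. We change $\psi$ in two ways. Differentiation in $L^p$ is justified by the Feynman–Kac formula, since only finitely many spatial modes are present.

*Adding a small independent noise.* Suppose $\psi_2$ is small, and let $\mathbb E'$ denote expectation over $\xi'$. The Gaussian $L^p$ Poincaré inequality and Lemma 6.3 give $\|F_\psi-\mathbb E'F_\psi\|_p\lesssim\sqrt{\varepsilon T}$. Gaussian integration by parts gives
$$\frac d{d\theta}\mathbb E'F_{(\psi_1,\theta\psi_2)}=-\theta\,\mathbb E'\int_0^t\|\psi_2(D)\rho_s\|_{L^2}^2\,ds,$$
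where $\rho$ corresponds to $(\psi_1,\theta\psi_2)$. Therefore $\|F_\psi-F_{(\psi_1,0)}\|_p\lesssim\sqrt{\varepsilon T}+\varepsilon T$.

*Rotating by a small angle.* This is the Maurey–Pisier argument [P]. Let $\psi^\theta=b(\cos\vartheta_\theta,\sin\vartheta_\theta)$, where $\vartheta_\theta=(1-\theta)\vartheta_0+\theta\vartheta_1$ and $\vartheta_1-\vartheta_0$ is small. Then
$$\partial_\theta F_{\psi^\theta}=\big\langle\big(b(\vartheta_1-\vartheta_0)\big)(D)\rho,\ \xi^\perp\big\rangle,\qquad\xi^\perp=-\sin\vartheta_\theta(D)\,\xi+\cos\vartheta_\theta(D)\,\xi'.$$
The white noise $\xi^\perp$ is independent of $\xi_{\psi^\theta}$, and hence of $\rho$. So the derivative is conditionally Gaussian, and Lemma 6.3 gives $\|F_{\psi^1}-F_{\psi^0}\|_p\lesssim\sqrt{\varepsilon T}$.

Now let $\phi=\varphi(\varepsilon\,\cdot)$ and $b=\max(1,|\phi|)$. Restrict all symbols to $|k|\le N$, where $N$ is so large that this set contains the support of $\phi$. Follow the path
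$$(\phi,0)\ \to\ \big(\phi,\sqrt{b^2-\phi^2}\big)\ \to\ \big(1,\sqrt{b^2-1}\big)\ \to\ (1,0).$$
Both square roots and both angles $\arccos(\phi/b)$, $\arccos(1/b)$ are $O(|1-\phi|^{1/2})$, hence small. So each of the three changes is of one of the two kinds above.

As $N\to\infty$, the last partition function converges in $L^2$ to $Z(t,x)$, because it is the conditional expectation of $Z(t,x)$ given the modes $|k|\le N$. Fatou's lemma completes the proof. ∎

## 7. Proof of Theorem 1(c)–(e)

**(c)** The first bound follows from (b) and Proposition 6.1.

For the second, let $\Delta^\varepsilon=\tilde h^\varepsilon-\tilde h^{\varepsilon/2}$. The first bound, Lemma 2.1 and the grid argument give, for every $\kappa>0$,
$$\big\|\sup|\Delta^\varepsilon|\big\|_p\lesssim\varepsilon^{-\kappa}\big(\sqrt{\varepsilon T}+\varepsilon^{2\alpha}+\varepsilon T\big).\tag{7.1}$$
Take $\kappa$ small and sum over $\varepsilon,\varepsilon/2,\varepsilon/4,\dots$. By the first bound, the sum of the differences is $\mathcal R^\varepsilon$.

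**(d)** For $0<\beta<\frac12$,
$$\|\Delta^\varepsilon\|_{\mathcal C^\beta}\lesssim\|\Delta^\varepsilon\|_{L^\infty}+\|\Delta^\varepsilon\|_{L^\infty}^{1-2\beta}[\Delta^\varepsilon]_{1/2}^{2\beta}.$$
By (5.2) and (7.1), the supremum of the right side over $[t_0,T]$ is bounded in $L^p$ by a positive power of $\varepsilon$. Sum as in (c).

**(e)** The upper bound follows from (c). For the lower bound, note that the first chaos component of $Z^\varepsilon(t,x)-Z(t,x)$ has kernel $(\varphi(\varepsilon D)-1)g_s$, where
$$g_s(y)=\mathfrak p^{\rm per}_{t-s}(x-y)\,P_se^{h_0}(y).$$
We have $\|g_s\|_{L^2}^2\ge c(t-s)^{-1/2}$ and $\|g_s\|_{L^1}\le C$. The frequencies in the support of $\varphi(\varepsilon\,\cdot)$ therefore contribute at most $C/\varepsilon$ to $\|g_s\|_{L^2}^2$. Hence
$$\|Z^\varepsilon(t,x)-Z(t,x)\|_2^2\ge\int_0^t\big(c\tau^{-1/2}-C\varepsilon^{-1}\big)_+\,d\tau\ge c'\varepsilon.$$

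Now $|Z^\varepsilon-Z|\le(Z^\varepsilon+Z)|h^\varepsilon-h|$, and the fourth moments of $Z^\varepsilon$ and $Z$ are bounded uniformly in $\varepsilon$. So $\|h^\varepsilon-h\|_4\gtrsim\sqrt\varepsilon$ at $(t,x)$. Interpolating with the $L^8$ bound of Proposition 6.1 gives $\|h^\varepsilon-h\|_1\gtrsim\sqrt\varepsilon$. Since $2\alpha>\frac12$, the error in (b) is $o(\sqrt\varepsilon)$, and (e) follows. ∎

## 8. Proof of Theorem 2

Let $Z_\infty$ solve the stochastic heat equation on $\mathbb R$ with
$$\log Z_\infty(0,x)=2^{-1/3}T^{1/3}f(2^{-1/3}T^{-2/3}x).$$
We use the convergence of the KPZ equation to the KPZ fixed point, due to Quastel–Sarkar [QS] and Virág [V], in the form proved by Wu [W, Theorem 1.8]. For continuous $f$ with $f(x)\le C(1+|x|)$, it states that
$$2^{1/3}T^{-1/3}\Big(\log Z_\infty(Tt,2^{1/3}T^{2/3}y)+\frac{Tt}{24}\Big)\Longrightarrow\sup_x\big(f(x)+\mathcal L(0,x;t,y)\big)\tag{8.1}$$
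in law, locally uniformly on $(0,\infty)\times\mathbb R$.

Fix a compact rectangle of values $(t,y)$, and let $\mathcal B_T$ be its image in unscaled coordinates. The initial values $h_0$ are uniformly Lipschitz, so Theorem 1(c) applies with $\alpha=\frac12$. For sufficiently small $\kappa'>0$ it gives
$$T^{-1/3}\Big\|\sup_{\mathcal B_T}|\mathcal R^\varepsilon|\Big\|_1\lesssim\varepsilon^{-\kappa'}\big(\varepsilon^{1/2}T^{1/6}+\varepsilon T^{2/3}\big)\to0.\tag{8.2}$$

It remains to compare the torus with the line. Couple the two noises so that they agree on $|x|\le L/4$, where the initial values also agree. For large $T$, both initial heights are bounded in absolute value by $T+|x|/2$. The usual Burkholder–Gronwall estimates give, at times $O(T)$,
$$\|Z(t,x)\|_p+\|Z_\infty(t,x)\|_p\le e^{CT+|x|/2}.$$
They give bounds of the same form for the local Hölder seminorms of $Z$ and $Z_\infty$, viewed as $L^p$-valued functions of $(t,x)$.

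Subtract the two mild equations and split each spatial integral at $|y|=L/4$. On the outer region, $e^{|y|/2}\le e^{|y|-L/8}$. By Itô's isometry, $m(t)=\sup_xe^{-2|x|}\|Z(t,x)-Z_\infty(t,x)\|_2^2$ therefore satisfies
$$m(t)\le e^{CT-L/4}+C\int_0^t(t-s)^{-1/2}e^{C(t-s)}m(s)\,ds.$$
Hence $m(t)\le e^{C'T-L/4}$. Since $L\ge T^2$, interpolation with the Hölder bounds and Kolmogorov's criterion give $\sup_{\mathcal B_T}|Z-Z_\infty|\le e^{-cT^2}$ with probability tending to one.

By (8.1), also $\inf_{\mathcal B_T}Z_\infty\ge e^{-CT}$ with probability tending to one. So $\sup_{\mathcal B_T}|\log Z-\log Z_\infty|\to0$ in probability. Together with (8.1) and (8.2), this proves the convergence.

For $f=0$, Johansson's identity [J] says that $2^{2/3}\sup_x\mathcal L(0,x;1,0)$ has the GOE Tracy–Widom law. This gives the last assertion. ∎
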